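\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ke}{K_{\rm e}}
\newcommand{\gus}{\gamma_{\rm us}}
\newcommand{\psq}{\psi_{\rm q}}

\begin{document}
\title[The dislocation-free zone of an atomistic crack]{Dislocation emission, shielding and the dislocation-free zone of an atomistic crack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical continuum theory of crack-tip plasticity is derived from a lattice model. A cracked square lattice, initially free of dislocations, is loaded in anti-plane shear and relaxed by the gradient flow of a pair-potential energy. No emission rule, friction law or number of dislocations is prescribed. In the limit of weakly coupled atomic rows, emission is shown to start at Rice's threshold. Above it, provided the Peierls stress is non-zero, the dislocation density converges to the solution of Chang--Ohr and Majumdar--Burns, the tip is shielded down to the emission threshold, and a zone containing no dislocation separates the tip from the plastic zone. This answers a question of Buze. For the piecewise quadratic potential in single slip, at any fixed coupling, the large-load limit is shown to be the Bilby--Cottrell--Swinden solution with an explicit yield stress.
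\end{abstract}
\maketitle

\section{Introduction}
The accepted picture of a crack in a ductile crystal has three ingredients. According to Rice \cite{R92}, a shear crack emits dislocations along its own plane once the energy release rate reaches the unstable stacking energy $\gus$. According to Chang and Ohr \cite{CO81} and Majumdar and Burns \cite{MB83}, the emitted dislocations shield the tip and come to rest at a distance from it, leaving the \emph{dislocation-free zone} seen in electron microscopy \cite{HO82}. Finally, at large loads the plastic zone is described by the strip-yield solution of Dugdale \cite{D60} and Bilby, Cottrell and Swinden \cite{BCS63}. All three are continuum theories. They assume that slip stays on one plane, and the last two postulate a friction stress.

The rigorous atomistic theory has concentrated on configurations with a few defects. It covers stable screw dislocations \cite{HO15}, brittle cracks and their far fields \cite{BHO19,BB24}, and, with computer assistance, lattice trapping \cite{Q26}. Buze \cite{B21} brought the two defects together and constructed stable equilibria with a crack opening and a fixed number of dislocations. There the stress intensity factor is small and the cores are placed by hand. In \cite[Section 5]{B21} he asked for a regime in which the dislocation-free zone can be proved to emerge in the limit of many dislocations.

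Several continuum limits are known in the absence of a crack. Dislocation dynamics and density evolutions have been obtained from the Peierls--Nabarro equation \cite{GM12,PS21}, which has no lattice resistance. A yield threshold has been produced by adding periodic obstacles \cite{EIM09}, by postulating dry friction \cite{MPS17}, or in a disordered one-dimensional chain \cite{MT12}.

This paper identifies a regime of the kind asked for in \cite{B21}, and derives all three ingredients from the interatomic forces. It appears to be the first derivation of a plastic zone from a lattice energy in which the dislocations are both created and arrested by the dynamics itself.

\subsection{Outline of the main results}
The geometry is that of \cite{B21}, and the vertical bonds are weaker than the horizontal ones by a factor $h^2\le1$. The pair potential $\psi$ is periodic and is harmonic up to its peak force. The main example is the potential of \cite{B21},
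\[
\psq(t)=\tfrac12\operatorname{dist}(t,\Z)^2 .
\]
The stress intensity factor $K$ is raised from zero in small steps, and the crystal is relaxed after each step. Two constants govern the outcome: $\Ke=\sqrt{2\gus}$, where $\gus=\max\psi$, and the Peierls stress $\tau$ of a single dislocation. The latter is assumed to be positive. This is proved below for a class of potentials containing $\psq$.

\begin{mytheorem}[Theorem \ref{thm:flow}]
The final state does not depend on the load steps. It is the least solution of a monotone equation for the slip on the plane of the crack, and no parallel plane ever slips.
\end{mytheorem}

\begin{mytheorem}[Theorem \ref{thm:dfz}]
Let $h\to0$. If $K<\Ke$, no dislocation is emitted. If $K>\Ke$, then $(1+o(1))(K^2/2-\gus)/\tau$ dislocations are emitted. On the scale of $(h\tau^2)^{-1}$ lattice spacings their density converges to an explicit function supported in $[\alpha,\beta]$, with $\alpha>0$. Compact subsets of $(0,\alpha)$ contain no dislocation at all, and the stress intensity factor felt at the tip is $\Ke$.
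\end{mytheorem}

\begin{mytheorem}[Theorem \ref{thm:bcs}]
For $\psi=\psq$, fixed $h$ and $K\to\infty$, the slip converges to the Bilby--Cottrell--Swinden solution with yield stress $\pi^{-1}\arctan h$.
\end{mytheorem}

The theorems are proved for a single-slip crystal, in which every vertical bond can slip and the horizontal bonds are harmonic. For $\psq$ and related potentials, Theorem~B also holds when every bond can slip, as in \cite{B21}.

\subsection{New concepts}
A Wiener--Hopf factorisation, of the kind used by Slepyan for lattice cracks \cite{S02}, turns the equilibrium equations into a fixed-point problem with a stochastic matrix. For $\psq$ this is an integer automaton as in \cite{ST11}. Selection of the least solution is a form of Middleton's no-passing rule \cite{M92} and of the least action principle for sandpiles \cite{FLP10}. The touching arguments are inspired by \cite{PS13}, the superposition of cores by \cite{GM12}, and the emission threshold comes from a lattice version of the $J$-integral argument in \cite{R92}.

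The main difficulty is that $\tau$ tends to zero at a rate which is not known in general, while the force on each of about $1/\tau$ dislocations is needed to accuracy $o(\tau)$. Two devices deal with this. A \emph{cutting lemma} truncates a supersolution to a core of bounded width with no error at all. A \emph{rounding lemma} compares a train of dislocations with its density at the required accuracy. At fixed $h$ the dislocations are only a few atoms apart, and a different observation is used: the second differences of an integer sequence are at least $1$ wherever it is touched from below by a strictly convex one.

\subsection{Outline of the paper}
Section \ref{sec:frame} contains the linear theory and Section \ref{sec:model} the model. The results are stated in Section \ref{sec:main}, discussed in Section \ref{sec:concl} and proved in Section \ref{sec:proofs}. Explicit computations are deferred to Appendix \ref{app}.

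\section{Geometric and functional framework}\label{sec:frame}
\subsection{The cracked lattice}
The atom at $(k+\frac12,j+\frac12)$ is labelled by $(k,j)\in\Z^2$, and
\[
D_1y(k,j)=y(k+1,j)-y(k,j),\qquad D_2y(k,j)=y(k,j)-y(k,j-1).
\]
The vertical bonds $(k,0)$ with $k<0$ are erased. Those with $k\ge0$ form the \emph{ligament}. For $h\in(0,1]$ put $x_k=hk$. Constants $c,C>0$, and those implicit in $\asymp$ and $O(\cdot)$, do not depend on $h$ unless stated otherwise. The minimum of two sequences is written $n\wedge n'$.

\subsection{Kernels on the crack plane}
Let $r\in(0,1)$ solve $r+r^{-1}=2+4h^2$, and define
\[
\ell(z)=\sum_{k\ge0}\ell_kz^k=r^{1/4}\sqrt{\frac{1-z}{1-rz}},\qquad
\frac1{\ell(z)}=\sum_{k\ge0}g_kz^k,\qquad a_k=\sum_{i=0}^k\ell_i .
\]
The kernel $J$ on $\Z$ is given by
\begin{equation}\label{eq:J}
\sum_kJ_ke^{ik\xi}=1-L(\xi),\qquad L(\xi)=|\ell(e^{i\xi})|^2=\frac{|\sin(\xi/2)|}{\sqrt{\sin^2(\xi/2)+h^2}} .
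\end{equation}
Let $T$ be the lower triangular matrix $(\ell_{k-l})_{k\ge l\ge0}$, and put $M=I-TT^*$.

\begin{lemma}\label{lem:ker}
The sequences $a_k$, $g_k$, $-\ell_{k+1}$ and $J_k=J_{-k}$ are positive and strictly decreasing for $k\ge0$. Moreover $a_0=\ell_0=r^{1/4}=1+O(h)$, $g_1\le Ch$, $\sum J_k=1$, $J_0=\frac2\pi\arctan h$, and
\[
a_k\asymp\frac1{(1+x_k)^{1/2}},\quad |\ell_{k+1}|\asymp\frac h{(1+x_k)^{3/2}},\quad J_k\asymp\frac h{(1+x_k)^2},\quad J_k-J_{k+1}\asymp\frac{h^2}{(1+x_k)^3}.
\]
As $x_k\to\infty$, uniformly in $h$,
\[
a_k\sim(2\pi x_k)^{-1/2},\qquad|\ell_k|\sim\frac{ha_k}{2x_k},\qquad g_k\sim2ha_k,\qquad J_k\sim\frac h{2\pi x_k^2}.
\]
The matrix $M$ is symmetric and stochastic, and $M_{kl}=J_{k-l}+B_{kl}$, where
\begin{equation}\label{eq:B}
B_{kl}=\sum_{i\ge1}\ell_{k+i}\ell_{l+i},\qquad\ell_{k+1}\ell_{l+1}\le B_{kl}\le a_k|\ell_{l+1}|,\qquad\sum_lB_{kl}=\sum_{j>k}J_j .
\end{equation}
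\end{lemma}

A sequence $q:\N_0\to[0,1]$ is always extended by $1$ to negative indices before it is convolved with $J$. By \eqref{eq:B},
\begin{equation}\label{eq:MJ}
(J*q)_k-C(1+x_k)^{-1}\le(Mq)_k\le(J*q)_k .
\end{equation}

\subsection{Elastic fields}
Let $\mathcal N=h^{-2}\Delta_1+\Delta_2$ be the discrete Laplacian of the half-lattice $j\ge0$ with a free boundary. Let $Q=\sum_{i\ge1}2^{-i}J^{*i}$, which is a positive probability kernel. A sequence on $\N_0$ is regarded, when needed, as a function supported on the row $j=0$.

\begin{lemma}\label{lem:field}
For $K\in\mathbb R$ and finitely supported $n:\N_0\to\mathbb R$ there is a displacement $y=y[K,n]$, linear in $(K,n)$ and odd across the crack plane, with the following properties. On the ligament, $D_2y$ equals
\[
V[n]:=Ka+Mn .
\]
If $\sigma=V[n]-n$ is extended by zero to $k<0$, then $\mathcal Ny=\sigma$ and $D_2y(\cdot,j)=Q^{*j}*\sigma$ for $j\ge1$. The field $y[0,n]$ is bounded, and $\hat y:=y[1,0]$ satisfies $|D_1\hat y|\le Ch$.
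\end{lemma}

Thus $y[K,n]$ is the harmonic equilibrium with slip $n$ and bond forces $\sigma$ on the ligament. In the coordinates $(x_k,j)$ the crystal is isotropic with unit modulus, and $K\hat y$ has stress $\sim K/\sqrt{2\pi x}$ ahead of the tip. So $K$ is the usual stress intensity factor and $K^2/2$ is the energy release rate.

\section{The atomistic model}\label{sec:model}
\subsection{Energy and loading}
The potential $\psi$ is even and $1$-periodic, and $\psi'$ denotes its left derivative. It is assumed that, for some $\eta\in(0,\frac12]$ and $c_0>0$,
\begin{equation}\label{eq:psi}
\begin{gathered}
\psi(t)=t^2/2\ \text{ for }|t|\le\eta,\qquad t^2/2-\psi(t)\ \text{ is convex},\\
c_0\,t(1-2t)\le\psi'(t)\le\eta\ \text{ for }0<t\le\tfrac12 .
\end{gathered}
\end{equation}
The potential $\psq$ corresponds to $\eta=\frac12$. Put $\gus=\psi(\frac12)$ and $\Ke=\sqrt{2\gus}$. The formal energy is the sum over the bonds present,
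\[
E(y)=h^{-2}\sum\tfrac12(D_1y)^2+\sum\psi(D_2y).
\]
In the \emph{fully periodic model}, $\frac12(D_1y)^2$ is replaced by $\psi(D_1y)$.

A \emph{loading history} is given by loads $0=K_0<\dots<K_I=K$ and starts from $y=0$. At step $i$ the field $(K_i-K_{i-1})\hat y$ is added. Unless the result is an equilibrium, it is then evolved by $\dot y=-\nabla E(y)$ and replaced by the pointwise limit as $t\to\infty$. Here $y(t)-y(0)$ is required to be locally Lipschitz in $\ell^\infty$, and the equation is to hold at each atom for almost every $t$. Uniqueness of the flow is not needed.

\subsection{The slip equation}
The slip of a bond with strain $t$ is $P(t)=t-\psi'(t)$. For $\psq$ it is the nearest integer to $t$. In general $P$ is non-decreasing and left-continuous, and
\[
P(t+1)=P(t)+1,\qquad P=0\text{ on }(-\eta,\eta],\qquad P(t+)=1-P(1-t).
\]
In particular, $P(t)<1$ implies $t\le1-\eta$. By Lemma \ref{lem:field} and $|\psi'|\le\eta$, the field $y[K,n]$ is an equilibrium of $E$ if
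\begin{equation}\label{eq:slip}
n=P(Ka+Mn).
\end{equation}
The Burgers vector between the bonds $k$ and $k+1$ is $n_k-n_{k+1}$.

A bounded $n\ge0$ with $n\ge P(Ka+Mn)$ is called a \emph{supersolution}. If there is one, then iteration from $n=0$ increases to a solution which lies below every supersolution. This \emph{least solution} is denoted by $n^K$, and it is non-decreasing in $K$. The same terms are used with $P_\theta=\min(P,\theta)$, $\theta>0$, in place of $P$.

A \emph{step} is a sequence $q:\Z\to[0,1]$ which equals $1$ near $-\infty$ and $0$ near $+\infty$. The \emph{Peierls stress} is the threshold up to which one dislocation in the uncracked crystal can stay at rest:
\[
\tau=\tau(h)=\sup\{s\in(0,\eta):\ q=P(s+J*q)\text{ for some step }q\},\qquad\sup\emptyset=0 .
\]

\subsection{Continuum prediction}
A \emph{profile} is a non-increasing $N\in C^{1,1/2}([0,\infty))$ which is constant near $0$ and near $\infty$. In linear elasticity, dislocations with density $-N'$ change the stress ahead of the crack to $(K-S_N(X))/\sqrt{2\pi X}$, where
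\[
S_N(X)=\frac1{\sqrt{2\pi}}\,{\rm p.v.}\!\int_0^\infty\frac{\sqrt Y\,|N'(Y)|}{Y-X}\,dY
\]
is continuous on $[0,\infty)$. The following solution is classical \cite{CO81,MB83}, and it is verified in Appendix \ref{app}. Here $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals, as functions of the squared modulus.

\begin{lemma}\label{lem:cont}
For $0<\kappa<K$ there are unique $0<\alpha<\beta$, depending continuously on $K$, such that
\[
K=\sqrt{8\beta/\pi}\;\mathbf E(1-\alpha/\beta),\qquad\kappa=\sqrt{8\alpha/\pi}\;\mathbf K(1-\alpha/\beta).
\]
Let $N(X)=N_{K,\kappa}(X)=\int_X^\infty\rho$, where $\rho$ vanishes outside $[\alpha,\beta]$ and is given there by
\[
\rho(X)=\frac2\pi\sqrt{\frac{(X-\alpha)(\beta-X)}X}\int_0^\infty\frac{\sqrt t\,dt}{(X+t)\sqrt{(t+\alpha)(t+\beta)}} .
\]
Then $N$ is a profile, $N(0)=(K^2-\kappa^2)/2$ and $K-S_N(0)=\kappa$. Moreover,
\[
K-S_N(X)>\sqrt{2\pi X}\ \text{ on }[0,\alpha),\qquad K-S_N(X)=\sqrt{2\pi X}\ \text{ on }[\alpha,\beta].
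\]
\end{lemma}

\section{Main results}\label{sec:main}
\subsection{The state selected by loading}
\begin{theorem}\label{thm:flow}
Let $h\in(0,1]$, $\tau>0$ and $K>0$. Then $n^K$ exists, has finite support and is non-increasing. If the load increments are small enough, the relaxation flows exist, all of them converge, and the final state is $y[K,n^K]$. At all times $|D_2y|<\eta$ on every bond off the crack plane.

There is $c=c(\eta)>0$ such that, if $h(1+K)\log(2+n^K_0)\le c$, the same holds in the fully periodic model, with $|D_1y|<\eta$ throughout.
\end{theorem}

\subsection{Emission and the dislocation-free zone}
\begin{prop}\label{prop:tau}
One has $\tau\to0$ as $h\to0$. If $\psi'(\frac12)>0$ and $\psi'$ is Lipschitz on $[0,\frac12]$ with a derivative of bounded variation, then $\tau\ge ch$ for small $h$. For $\psq$, $\tau=\pi^{-1}\arctan h$ for all $h$.
\end{prop}

\begin{theorem}\label{thm:dfz}
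Fix $\psi$ satisfying \eqref{eq:psi} and $K>0$. Let $h\to0$ along a sequence with $\tau>0$, and put $X_k=\tau^2x_k$.

If $K<\Ke$, there is $W$ such that, for small $h$, $n^K<\frac12$ everywhere and $n^K_k=0$ for $x_k\ge W$.

If $K>\Ke$, let $N=N_{K,\Ke}$, with $\alpha,\beta$ as in Lemma \ref{lem:cont}. Then the following hold.
\begin{enumerate}
\item \emph{Plastic zone:} $\sup_k|\tau n^K_k-N(X_k)|\to0$ and $\max\{X_k:n^K_k>0\}\to\beta$.
\item \emph{Dislocation-free zone:} for every $\alpha'\in(0,\alpha)$ there is $W$ such that, for small $h$, $n^K_k$ equals one and the same integer $m$ whenever $W\le x_k\le\alpha'\tau^{-2}$. This integer satisfies $\tau m\to K^2/2-\gus$.
\item \emph{Shielding:} if $x_k\to\infty$ and $X_k\to X<\alpha$, the force $\sigma_k$ in the ligament bond $k$ satisfies $\sqrt{2\pi x_k}\,\sigma_k\to K-S_N(X)$. For $X=0$ the limit is $\Ke$.
\end{enumerate}
If $h\log(1/\tau)\to0$, and in particular for $\psq$, these statements also describe the state reached by the fully periodic model.
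\end{theorem}

The excluded region $x_k<W$ has the size of a single dislocation core. For $\psq$, in lattice spacings, the cores have width of order $h^{-1}$, their distances are of order $h^{-2}$, and the dislocation-free zone has length $(\pi^2\alpha+o(1))h^{-3}$.

\subsection{Large loads}
\begin{theorem}\label{thm:bcs}
Let $\psi=\psq$ and fix $h\in(0,1]$. Put $\tau=\pi^{-1}\arctan h$ and $R=\pi K^2/(8\tau^2)$. As $K\to\infty$,
\[
\frac{\max\{x_k:n^K_k>0\}}R\to1,\qquad\sup_k\Big|\frac{2\tau}{K^2}\,n^K_k-F\Big(\frac{x_k}R\Big)\Big|\to0,
\]
where $F(\xi)=\sqrt{1-\xi}-\xi\operatorname{artanh}\sqrt{1-\xi}$ on $(0,1]$, $F(0)=1$, and $F=0$ on $(1,\infty)$.
\end{theorem}

For $h=1$ the yield stress is $\frac14$, half the ideal strength. About $2K^2$ dislocations are then spread over $2\pi K^2$ lattice spacings.

\section{Conclusions and further research directions}\label{sec:concl}
The emission rule, the friction law and the confinement of slip to a plane have all been obtained from one lattice energy. In the limit $h\to0$ the potential enters only through $\gus$ and $\tau$. The following cases are not covered.

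\subsection*{Cross-slip}
Theorem \ref{thm:bcs} concerns single slip. Since $F'$ is unbounded near the tip, horizontal bonds are expected to slip in the fully periodic model at fixed $h$ and large $K$. The comparison principle is then lost.

\subsection*{Other potentials}
Exact harmonicity near the wells is used throughout. For potentials with a smooth maximum, $\tau>0$ remains a hypothesis, although no lower bound on $\tau$ is needed in single slip.

\subsection*{Moving cracks}
As in \cite{B21}, the tip is fixed and the kinematics are scalar. Competition with cleavage and blunting in Mode I remain open.

\section{Proofs}\label{sec:proofs}
\subsection{Monotonicity}
Put $n^\flat_k=n_{k+1}$ and $\gamma[n]=K-\sum_l\ell_ln_l$. Since $M_{k+1,l+1}=M_{kl}-\ell_{k+1}\ell_{l+1}$ and $M_{k+1,0}=-\ell_{k+1}\ell_0$,
\begin{equation}\label{eq:shift}
V[n]_{k+1}=V[n^\flat]_k+\gamma[n]\,\ell_{k+1},\qquad V[n]_0-n_0=\ell_0\gamma[n].
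\end{equation}

\begin{lemma}\label{lem:mono}
A finitely supported least solution $n$, for $P$ or $P_\theta$, is non-increasing.
\end{lemma}
\begin{proof}
As in Aubry--Mather theory, $n$ is compared with its translates. Let
\[
\Theta=\sum_l|\ell_{l+1}|(n_{l+1}-n_l)_+ .
\]
If $\Theta\ge\gamma[n]$, then \eqref{eq:B} and \eqref{eq:shift} give
\[
V[n\wedge n^\flat]_k=V[n^\flat]_k-\big(M(n^\flat-n)_+\big)_k\le V[n]_{k+1}+(\gamma[n]-\Theta)|\ell_{k+1}|\le V[n]_{k+1}.
\]
Also $V[n\wedge n^\flat]\le V[n]$, so $n\wedge n^\flat$ is a supersolution. Thus $n\le n^\flat$, which forces $n=0$.

If $\Theta<\gamma[n]$, let $n'=(n_0,n_0,n_1,\dots)$. Then $\gamma[n']\ge\gamma[n]-\Theta>0$, so $V[n']_{k+1}\le V[n]_k$ by \eqref{eq:shift}. Hence $n\wedge n'$ is a supersolution and $n\le n'$.
\end{proof}

\subsection{A single dislocation}
\begin{lemma}\label{lem:decay}
Let $\theta<\frac12$, $K,W\ge0$ and $q:\Z\to[0,1]$. Suppose that $q_k\le P_\theta(Ka_k+(J*q)_k)$ for $x_k\ge W$. Then $q_k=0$ for $x_k\ge W'$, where $W'$ is independent of $h$ and $q$.
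\end{lemma}
\begin{proof}
Choose $d>0$ with $\theta+d<\frac12$ and $\psi'\ge2d$ on $[\eta,\theta+d]$. Suppose $q\le\lambda\le\theta$ beyond some point. By the decay of $a$ and $J$, a bounded distance further on one has $q\le P(\lambda+d)\le(\lambda-d)_+$. Repeat this $\lceil\theta/d\rceil$ times.
\end{proof}

\begin{lemma}\label{lem:core}
There is a non-increasing step $\varphi$ with $\varphi_k+\varphi_{-1-k}=1$, vanishing for $x_k\ge C$, such that $P(J*\varphi)\le\varphi\le P((J*\varphi)+)$.
\end{lemma}
\begin{proof}
Start from $\one_{k<0}$. Repeatedly replace $\varphi_k$ by $P((J*\varphi)_k)$ for $k\ge0$, and extend by the symmetry. For $k\ge0$,
\[
(J*\varphi)_k=\tfrac12-\sum_{l\ge0}(J_{k-l}-J_{k+l+1})(\tfrac12-\varphi_l),
\]
with positive coefficients in the sum. Also $P(t)\le t$ on $[0,\frac12]$. So the iterates are non-increasing in $k$, and on $k\ge0$ they increase to a limit $\varphi\le\frac12$. The limit satisfies the two inequalities, by left-continuity and symmetry.

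Let $\chi_k$ be $h(k+\frac12)/W$ truncated to $[-1,1]$. For $k\ge0$, the mean $\frac12(\chi_{k+j}+\chi_{k-j})$ is non-negative for all $j$. If $|x_j|\le\delta W$ with $\delta\le\frac12$, it is at least $(1-2\delta)\chi_k$. Hence $(1+c_0/2)J*\chi\ge\chi$ on $k\ge0$, once $W$ is a large constant. By \eqref{eq:psi}, $P(\frac12-t)\le\frac12-(1+c_0/2)t$ for $0\le t\le\frac14$. It follows that all iterates stay below $\frac12-\frac14\chi$ on $k\ge0$. Thus $\varphi_k\le\frac14$ for $x_k\ge W$, and Lemma \ref{lem:decay} applies with $K=0$.
\end{proof}

Every step lies above a translate of $\varphi$, and $\varphi\le P(s+J*\varphi)$ for $s>0$. Tarski's fixed-point theorem therefore gives, for $s\in(0,\eta)$,
\begin{equation}\label{eq:pin}
q\ge P(s+J*q)\text{ for some step }q\quad\Longrightarrow\quad s\le\tau .
\end{equation}

\begin{lemma}[Cutting]\label{lem:cut}
There are $w_*>0$ and $c_*\in(0,\eta/2]$, independent of $h$, with the following properties.

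\textup{(a)} Let $q:\Z\to[0,1]$ and $(J*q)_p\le1-\eta/2$. Then a translate $\varphi^p$ of $\varphi$, equal to $1$ for $k\le p$ and to $0$ for $x_k\ge x_p+w_*$, satisfies
\[
P\big(c_*+J*(q\wedge\varphi^p)\big)\le\varphi^p .
\]

\textup{(b)} If $0<s<\tau$ and $s\le c_*$, there is a step $q\ge P(s+J*q)$ equal to $1$ for $k<0$ and to $0$ for $x_k\ge w_*$.
\end{lemma}
\begin{proof}
(a) Choose $w_1$ such that $J$ has mass at most $\eta/4$ outside $|x|\le w_1$. Since $J\le Ch$, the sum of $1-q_l$ over $|x_l-x_p|\le w_1$ is at least $c/h$. Let $\varphi^p$ be the leftmost translate which equals $1$ on this set. There is $w_2$ such that $J*\varphi^p\le\eta/2$ for $x_k\ge x_p+w_2$. The claim is clear in that range, and also for $k\le p$. In between, the lower bound on $J$ gives $J*(q\wedge\varphi^p)\le J*\varphi^p-c_*$, and Lemma \ref{lem:core} applies.

(b) By the definition of $\tau$ there is a step $q\ge P(s+J*q)$. Translate it so that its first value below $1$ is $q_0$. Then $(J*q)_0\le1-\eta$, and $q\wedge\varphi^0$ has the required properties by (a).
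\end{proof}

\subsection{The emission threshold}
\begin{lemma}\label{lem:rice}
Fix $K,W>0$ and let $h$ be small.

\textup{(a)} If $K<\Ke$, then $n^K$ exists, $n^K<\frac12$, and $n^K_k=0$ for $x_k\ge C(K)$.

\textup{(b)} If $K>\Ke$, there is no supersolution for $P_1$ supported in $x_k\le W$.
\end{lemma}
\begin{proof}
Let $n$ be a finitely supported least solution for $P_\theta$, where $\theta\le1$. Write $v=V[n]$, $\gamma=\gamma[n]$ and $Dn=n^\flat-n$. By \eqref{eq:shift},
\[
Dv_k=\gamma\ell_{k+1}+(M\,Dn)_k .
\]
Lemma \ref{lem:mono} gives $\sum|Dn_k|\le1$. As $M_{kl}\le Ch$, it follows that $|Dv|\le Ch$. Multiplying by $n_k$ and using the symmetry of $M$,
\[
\sum n_kDv_k=\gamma\sum\ell_{k+1}n_k+\sum(v_k-Ka_k)Dn_k .
\]
Summation by parts gives $\sum v_kDn_k=-v_0n_0-\sum n_{k+1}Dv_k$ and $\sum a_kDn_k=\gamma-K$. Furthermore $\sum\ell_{k+1}n_k=K-\gamma-n_0+O(h)$ and $\gamma=v_0-n_0+O(h)$. Therefore
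\[
\sum(n_k+n_{k+1})Dv_k=K^2-v_0^2+O(h).
\]
Since $n=P_\theta(v)$, $P_\theta$ is monotone and $v_k\to0$, the left side differs from $-2\int_0^{v_0}P_\theta$ by at most $\sum|Dn_k||Dv_k|\le Ch$. This yields the lattice $J$-integral identity
\begin{equation}\label{eq:Jint}
\Psi_\theta(v_0)=\tfrac12K^2+O(h),\qquad\Psi_\theta(t):=\int_0^t\big(s-P_\theta(s)\big)\,ds .
\end{equation}

(a) Choose $\theta<\frac12$ with $\psi(\theta)>K^2/2$. The least solution for $P_\theta$ exists because the constant $\theta$ is a supersolution. It vanishes for $x_k\ge C$, by \eqref{eq:MJ} and Lemma \ref{lem:decay}. The function $\Psi_\theta$ is non-decreasing on $[0,\infty)$ and equals $\psi$ on $[0,\theta]$. So \eqref{eq:Jint} gives $v_0<\theta$, and $n_k\le n_0\le v_0<\theta$. The truncation is therefore inactive and $n=n^K$.

(b) Otherwise the least solution for $P_1$ is supported in $x_k\le W$. Then $v_0\le K+1-c(W)$, by the lower bound on $J$. Now $\Psi_1=\psi$ on $[0,1]$ and $\Psi_1(t)=(t-1)^2/2$ for $t\ge1$. Hence $2\Psi_1(v_0)\le\max\{\Ke^2,(K-c(W))_+^2\}$, which contradicts \eqref{eq:Jint}.
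\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tau}]
Suppose that $\tau>s$ along a sequence $h\to0$, for a fixed $s\in(0,c_*]$. Take $K>\Ke$, and $p$ with $x_p$ bounded and $Ka_p\le s$. By \eqref{eq:MJ}, the step of Lemma \ref{lem:cut}(b), translated to $p$, is a supersolution for $P_1$. This contradicts Lemma \ref{lem:rice}(b).

For the lower bound let $U=J*\varphi$. This sequence is strictly decreasing, with increments $O(h)$ and $U_0+U_{-1}=1$. As $P$ is continuous on $[0,1]\setminus\{\frac12\}$, one has $\varphi=P(U)$. Put $\bar\varphi_k=\frac12(\varphi_k+\varphi_{k-1})$ and $q=P(J*\bar\varphi)$, which is a step. Then $q_0=\bar\varphi_0-\psi'(\frac12)$. For $k\ne0$, $|q_k-\bar\varphi_k|$ is at most $Ch$ times the oscillation of $\psi''$ on $[U_k,U_{k-1}]$, so these terms sum to $O(h)$. Thus
\[
J*q\le J*\bar\varphi-\psi'(\tfrac12)J+Ch^2 .
\]
The right side is at most $J*\bar\varphi-ch$ on the bounded range of $x_k$ where $J*\bar\varphi\in[\eta/2,1-\eta/2]$. Outside that range $P$ is constant near $J*\bar\varphi$. Hence $q\ge P(ch+J*q)$, and \eqref{eq:pin} applies.

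For $\psq$, a step solution takes values in $\{0,1\}$. At its first zero, $s+\sum_{j\ge1}J_j\le\frac12$, that is, $s\le J_0/2$. Conversely, $\one_{k<0}$ is a solution for all such $s>0$.
\end{proof}

\subsection{Many dislocations}
In this subsection $\e\to0$, while $h\in(0,1]$ may vary with $\e$. Given a profile $N$, put
\begin{equation}\label{eq:phi}
X_k=\e^2x_k,\qquad\phi_k=N(X_k)/\e,\qquad\text{so that}\quad|\phi_k-\phi_l|\le C\e|x_k-x_l| .
\end{equation}
Let $\langle t\rangle$ denote $t$ rounded towards zero.

\begin{lemma}[Rounding]\label{lem:round}
Let $X_k\to X\in[0,\infty)$. Then $(Mz)_k=-(S_N(X)+o(1))\,a_k$ in each of the following cases.

\textup{(a)} $\sup_l|\e z_l-N(X_l)+N(X)|\to0$, and $z_l=0$ for $X_l$ in a fixed neighbourhood of $X$.

\textup{(b)} $z_l=\langle\phi_l-\phi_p+\theta_l\rangle$, where $|x_p-x_k|$ is bounded and $\sup_l|\theta_l|\to0$.
\end{lemma}
\begin{proof}
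Let $X_l\to Y\notin\{0,X\}$. By \eqref{eq:B}, $B_{kl}/a_k$ is the average of $|\ell_{l+i}|$ with probability weights $|\ell_{k+i}|/a_k$, $i\ge1$. The tails of these weights are $a_{k+i}/a_k$, which tend to $\sqrt{X/(X+U)}$ when $X_i\to U>0$. Lemma \ref{lem:ker} thus gives
\[
\frac{B_{kl}}{\e^3ha_k}\to\frac1{2\sqrt{2\pi Y}(\sqrt X+\sqrt Y)^2},\qquad\frac{J_{k-l}}{\e^3ha_k}\to\frac{\sqrt X}{\sqrt{2\pi}(X-Y)^2}.
\]
The sum of the two limits is
\[
\mu(Y)=\frac{X+Y}{2\sqrt{2\pi Y}(X-Y)^2}=-\frac{d}{dY}\,\frac{\sqrt Y}{\sqrt{2\pi}\,(Y-X)} .
\]
For $|Y-X|>\delta$ both quotients are dominated by $C_\delta Y^{-1/2}(1+Y)^{-1}$, by \eqref{eq:B} and the symmetry of $B$. So this part of $(Mz)_k/a_k$ converges to $\int_{|Y-X|>\delta}\mu(Y)(N(Y)-N(X))\,dY$. An integration by parts shows that the integral tends to $-S_N(X)$ as $\delta\to0$. This proves (a), and also (b) when $X=0$.

Let $X>0$ in (b), so that $a_k\asymp\e$. It remains to estimate the sum over $|X_l-X_p|\le\delta$. There $|z|\le C\delta/\e$, while $\sum_lB_{kl}\le C\e^2$. So $B$ contributes $O(\delta\e)$. Next, $z_l=0$ for $|x_l-x_p|\le c/\e$, and $|z_l|\le C\e|x_l-x_p|$. Replacing $J_{k-l}$ by $J_{p-l}$ therefore costs $O(\e^2)$. With $t_j=\e hj$, what is left is at most
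\[
C\e\sum_{c\le t_j\le\delta/\e}\e h\,t_j^{-2}\,|z_{p+j}+z_{p-j}| .
\]
Since $N\in C^{1,1/2}$, one has $|z_{p+j}+z_{p-j}|\le3+C\e^{1/2}t_j^{3/2}$. The terms with $t_j>1/\delta$ thus contribute $O(\e\sqrt\delta)$. For $t_j\le1/\delta$ one has $\phi_{p\pm j}-\phi_p=\pm N'(X)t_j+o(1)$. As $\langle\cdot\rangle$ is odd, $z_{p+j}+z_{p-j}=0$ unless $N'(X)t_j$ is within $o(1)$ of a non-zero integer. These terms contribute $o(\e)$. Now let $\delta\to0$.
\end{proof}

The lemma holds along arbitrary sequences, so it is uniform for bounded $X_k$.

\begin{lemma}\label{lem:upper}
Fix $K'>K$, $0<\kappa<K'$, $\kappa'>\kappa-(K'-K)$ and $w>0$. Let $N=N_{K',\kappa}$, with endpoints $\alpha,\beta$. Suppose that $q^0:\N_0\to[0,1]$ is a supersolution at load $\kappa'$, supported in $x_k\le w$. If $\e\le\tau$ and $\e$ is small, there is a supersolution $n$ at load $K$ with $|n-\phi|\le2$, supported in $X_k\le\beta+C\e^2$.
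\end{lemma}
\begin{proof}
By Lemma \ref{lem:cont}, $K-S_N(0)<\kappa'$, and $K-S_N(X)\le(1-3\delta)\sqrt{2\pi X}$ on $[\alpha,\beta]$ for some $\delta\in(0,\frac13)$. Let $q$ be the step of Lemma \ref{lem:cut}(b) for $s=(1-\delta)\e$. Let $\mathcal P$ be the set of $p$ with $\lceil\phi_p\rceil<\lceil\phi_{p-1}\rceil$. By \eqref{eq:phi}, these are unit jumps, at least $c/\e$ apart in $x$, and they satisfy $\alpha\le X_p\le\beta+\e^2$. Define
\[
n_k=\lceil\phi_k\rceil+q^0_k+\sum_{p\in\mathcal P}\big(q_{k-p}-\one_{k<p}\big).
\]
The corrections to $\lceil\phi\rceil$ have disjoint supports and values in $[0,1]$. Let $W\ge4\max(w,w_*,1)$ be a constant, to be chosen below.

\emph{Case 1: $x_k\le W$.} Put $m=\lceil\phi_0\rceil$. Lemma \ref{lem:round}(a), applied to $n-m-q^0$, gives $V[n]_k\le m+\kappa'a_k+(Mq^0)_k$. Hence $P(V[n]_k)\le m+q^0_k=n_k$.

\emph{Case 2: $|x_k-x_p|\le W$ for some $p\in\mathcal P$.} Put $m=\lceil\phi_p\rceil$ and $z_l=\lceil\phi_l\rceil-m-\one_{l<p}$. Since $0\le m-\phi_p\le C\e$, Lemma \ref{lem:round}(b) applies and gives $Ka_k+(Mz)_k\le(1-2\delta)\e$. The corrections at the tip and at the other cores contribute $O(\e^2)$ to $V[n]_k$. Indeed, their contribution through $J$ is at most $C\sum_{i\ge1}(i/\e)^{-2}$, and through $B$ at most $C/x_k$. By \eqref{eq:MJ}, $V[n]_k\le m+s+(J*q)_{k-p}$. Hence $P(V[n]_k)\le m+q_{k-p}=n_k$.

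\emph{Case 3: all other $k$.} Here $n_k$ is an integer, so it suffices to show $V[n]_k-n_k\le\eta$. If $X_k\ge2\beta$, then $V[n]_k\le Ka_k+C/(\e x_k)\le C\e$. Otherwise put $z=\langle\phi-\phi_k\rangle$. The sequence $n-n_k-z$ is bounded by $4$ and vanishes for $|x_l-x_k|\le W/2$. Lemmas \ref{lem:round}(b) and \ref{lem:ker} give $V[n]_k-n_k\le Ca_k+C/W\le CW^{-1/2}$, with $C$ independent of $W$. This is less than $\eta$ for large $W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flow}}
Apply Lemma \ref{lem:upper} with $K'=K+1$, $\kappa=\kappa'=\eta$, $q^0=0$ and $\e$ small. It shows that $n^K$ exists and has finite support, and Lemma \ref{lem:mono} shows that it is non-increasing. There is $k_1$ such that, for all loads in $[0,K]$, the least solution has ligament strains in $[0,\eta/2]$ for $k\ge k_1$.

\emph{Step 1: relaxation.} For the moment, let all bonds off the crack plane be harmonic. Consider a step from load $K^-$ to load $K^+$. Let $n^\pm$ be the two least solutions and $v^\pm$ their ligament strains. By induction the flow starts at $y(0)=y[K^+,n^-]$. This is an equilibrium exactly when $n^-=n^+$, so assume $n^-\ne n^+$.

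The even part of $y(t)$ solves a linear equation with zero data, so it vanishes. Let $v(t)$ be the ligament strain and $n(t)=P(v(t))$. On $j\ge0$ the flow is equivalent to
\begin{equation}\label{eq:duh}
y(t)=y(0)+\int_0^te^{(t-s)\mathcal L}\big(n(s)-n^-\big)\,ds,\qquad\mathcal L=\mathcal N-2\cdot\one_{\{j=0,\,k\ge0\}} .
\end{equation}
The semigroup is that of a recurrent random walk killed on the ligament. It has a positive kernel, and $e^{t\mathcal L}1\to0$ pointwise. Since $y[0,n]$ is bounded and $\mathcal Ly[0,n]=-n$, it follows that $y[0,n]=\int_0^\infty e^{s\mathcal L}n\,ds$.

Increasing iteration from $n(t)\equiv n^-$ gives a solution of \eqref{eq:duh}. Now take any solution. If $n^-\le n(s)\le n^+$ for $s<t$, then
\[
y(0)\le y(t)\le y[K^+,n^+]-\int_t^\infty e^{s\mathcal L}(n^+-n^-)\,ds,
\]
so $v^-_k<v_k(t)<v^+_k$ for every $k$. By continuity in $\ell^\infty$, these inequalities persist for a short time for $k<k_1$, while $n_k$ stays zero for $k\ge k_1$. Hence $n^-\le n(t)\le n^+$ for all $t$. By Fatou's lemma and the lower semicontinuity of $P$, $\liminf_{t\to\infty}n(t)$ is a supersolution at load $K^+$. So $n(t)\to n^+$ and $y(t)\to y[K^+,n^+]$.

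\emph{Step 2: parallel planes do not slip.} For loads up to $K$, the equilibrium forces satisfy $|\sigma|\le\eta$ everywhere and $|\sigma|\le\eta/2$ outside $[0,k_1)$. Hence $|Q*\sigma|\le\eta-2\delta$, with $\delta>0$ independent of the load. If the increments are smaller than $\delta$, Lemma \ref{lem:field} gives $|D_2y(0)|\le\eta-\delta$ for $j\ge1$. On these rows $D_2y$ solves the discrete heat equation. Its boundary values at $j=0$ are the crack-plane forces, which are bounded by $\eta$. The maximum principle gives $|D_2y(t)|\le\eta-\delta e^{-t}$.

The flows of Step 1 are therefore gradient flows of $E$. Conversely, a gradient flow of $E$ is a flow of Step 1 as long as $\sup_{j\ne0}|D_2y|<\eta$. By the same bound, this remains true for all time.

\emph{Step 3: horizontal bonds.} Let $u=y-K^+\hat y$ on $j\ge0$, continued by $y[0,n^-]$ for $t<0$. By Step 1, $0\le u\le n^K_0/2$. Moreover $\dot u-\mathcal Nu$ is supported on $j=0$ and bounded by $1+K$. The kernel of $e^{s\mathcal N}$ is a product of two one-dimensional heat kernels. The first difference of the horizontal one has $\ell^1$ norm at most $Chs^{-1/2}$, and the vertical one is bounded by $C(1+s)^{-1/2}$. Duhamel's formula over a time $t_*=1+(n^K_0)^2$ gives
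\[
|D_1u|\le Ch\,t_*^{-1/2}n^K_0+Ch(1+K)\int_0^{t_*}\frac{ds}{\sqrt{s(1+s)}}\le Ch(1+K)\log(2+n^K_0).
\]
Together with $|D_1\hat y|\le Ch$, the smallness condition yields $|D_1y|\le\eta/2$. The two models then have the same flows, as in Step 2.\qed

\subsection{Proof of Theorem \ref{thm:dfz}}
The case $K<\Ke$ is Lemma \ref{lem:rice}(a). Let $K>\Ke$ and $n=n^K$, and use the notation \eqref{eq:phi} with $\e=\tau$.

\begin{lemma}\label{lem:touch}
Let $N$ be any profile and let $p$ be the smallest maximiser of $\phi-\lfloor n\rfloor$. Suppose that $X_p\to X<\infty$.

\textup{(a)} If $x_p\to\infty$, then $K-S_N(X)\le\sqrt{2\pi X}$.

\textup{(b)} If $x_p$ is bounded, then $K-S_N(0)\le\Ke$.
\end{lemma}
\begin{proof}
Put $m=\lfloor n_p\rfloor$ and $z=\langle\phi-\phi_p\rangle$. The integers $\lfloor n_l\rfloor-m$ are at least $\phi_l-\phi_p$, with strict inequality for $l<p$. Since $\phi$ is non-increasing,
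\begin{equation}\label{eq:touch}
n_l-m\ge z_l+\one_{l<p}.
\end{equation}
So $q=(n-m-z)\wedge1$ takes values in $[0,1]$, equals $1$ for $l<p$, and has $q_p<1$. In any window of bounded length about $x_p$ one has $z=0$ for small $h$. There \eqref{eq:slip} and Lemma \ref{lem:round}(b) give
\begin{equation}\label{eq:local}
q_k\ge P_1\big((K-S_N(X)+o(1))\,a_k+(Mq)_k\big).
\end{equation}

Suppose that (a) fails. In the window, $a_k\sim\tau/\sqrt{2\pi X_p}$ and the error in \eqref{eq:MJ} is $o(a_k)$. Hence $q\ge P_1(s+J*q)$ there, with $s=(1+\delta)\tau$ for some $\delta>0$. In particular $(J*q)_p\le1-\eta$. For small $h$ one has $s\le c_*$. By Lemma \ref{lem:cut}(a), $\tilde q=q\wedge\varphi^p$ is a step with $\tilde q\ge P(s+J*\tilde q)$ on all of $\Z$; note that $\tilde q=\varphi^p$ outside $x_p\le x_k\le x_p+w_*$. This contradicts \eqref{eq:pin}.

Suppose that (b) fails, and take $\Ke<\kappa<K-S_N(0)$. Choose $p'\ge p$ with $x_{p'}$ bounded, but so large that $\kappa a_{p'}\le c_*$ and the error in \eqref{eq:MJ} at $p'$ is at most $\eta/2$. As $n$ is non-increasing, $q_{p'}<1$. So \eqref{eq:local} gives $(J*q)_{p'}\le1-\eta/2$. By \eqref{eq:local}, \eqref{eq:MJ} and Lemma \ref{lem:cut}(a), $q\wedge\varphi^{p'}$ is a supersolution for $P_1$ at load $\kappa$, supported in a bounded range of $x_k$. This contradicts Lemma \ref{lem:rice}(b).
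\end{proof}

\emph{Proof of (1).} Let $\delta>0$ be small. Apply Lemma \ref{lem:upper} with $K'=K+\delta$, $\kappa=\Ke$, $\kappa'=\Ke-\delta/2$, and $q^0$ from Lemma \ref{lem:rice}(a). This gives $\tau n_k\le N_{K+\delta,\Ke}(X_k)+2\tau$, together with the corresponding bound on the support.

For the lower bound use the profile $N_{K-\delta,\Ke}$. By Lemma \ref{lem:cont}, it violates the conclusion of Lemma \ref{lem:touch}(a) at every point of its support, and it also violates that of (b). A positive maximum of $\phi-\lfloor n\rfloor$ along a subsequence would be attained in that support, which is impossible. So $\tau n_k\ge N_{K-\delta,\Ke}(X_k)$ for small $h$. Letting $\delta\to0$ proves (1).

\emph{Proof of (2).} Part (1) still allows $o(1/\tau)$ dislocations in the zone, and these have to be excluded. Let $\chi$ be smooth and non-decreasing, zero exactly on $[0,\alpha']$, and constant near $\infty$. For small $\delta>0$ the profile $N^\sharp=N-\delta\chi$ satisfies
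\begin{equation}\label{eq:sharp}
K-S_{N^\sharp}(X)>\sqrt{2\pi X}\quad\text{on }[0,\alpha'].
\end{equation}
Take $\phi,p,m,z$ from Lemma \ref{lem:touch} for $N^\sharp$. By (1), $\tau(\phi_l-\lfloor n_l\rfloor)=-\delta\chi(X_l)+o(1)$ uniformly, so $\limsup X_p\le\alpha'$. By \eqref{eq:sharp} and Lemma \ref{lem:touch}(a), $x_p$ is bounded. Hence $z\le0$, and $z_l=0$ for $X_l\le\alpha'$. From \eqref{eq:touch}, $n_l\ge m$ for $X_l\le\alpha'$. By monotonicity, $n_l<m+1$ for $l\ge p$.

It remains to show that $u=(n-m)_+$ vanishes beyond a bounded distance. One has $n-m\ge z+u$. In bounded windows $Ka+Mz\ge0$, by \eqref{eq:sharp} and Lemma \ref{lem:round}. So \eqref{eq:slip} gives
\begin{equation}\label{eq:u}
(Mu)_k\le1-\eta\qquad\text{for }k\ge p\text{ with }x_k\text{ bounded}.
\end{equation}
Taking $k=p$ shows that $h\sum_{l<p}u_l\le C$. Write $u=q+u'$ with $q=u\wedge1$. Then $u'$ is supported in $l<p$, and so $(Mu')_k\le C(1+x_k)^{-3/2}$.

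Choose $p'\ge p$, with $x_{p'}$ bounded, such that $Ka_k+(Mu')_k\le c_*$ for $k\ge p'$ and $(J*q)_{p'}\le1-\eta/2$. The latter is possible by \eqref{eq:u} and \eqref{eq:MJ}. Let $\tilde n=n$ for $k<p'$, and $\tilde n=n\wedge(m+\varphi^{p'})$ for $k\ge p'$. Then $\tilde n\le m+u'+q\wedge\varphi^{p'}$. For $k\ge p'$, Lemma \ref{lem:cut}(a) gives
\[
P(V[\tilde n]_k)\le m+P\big(c_*+(J*(q\wedge\varphi^{p'}))_k\big)\le m+\varphi^{p'}_k .
\]
Also $P(V[\tilde n])\le n$ everywhere. So $\tilde n$ is a supersolution and $n\le\tilde n$. Thus $n_k\le m$ for $x_k\ge x_{p'}+w_*$. Finally, $\tau m\to N(0)=K^2/2-\gus$ by (1).

\emph{Proof of (3).} Take $\alpha'\in(X,\alpha)$ in (2). Then
\[
\sigma_k=Ka_k+(Mu)_k+\big(M(n\wedge m-m)\big)_k .
\]
The second term is $O(x_k^{-3/2})=o(a_k)$. By (1) and (2), Lemma \ref{lem:round}(a) applies to the third, and this proves (3).

The statement about the fully periodic model follows from Theorem \ref{thm:flow}, because $n_0\le C/\tau$.\qed

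\subsection{Proof of Theorem \ref{thm:bcs}}
Here constants may depend on $h$. The sequence $n=n^K$ is integer-valued. A bounded integer sequence $\bar n\ge0$ is a supersolution exactly when $V[\bar n]-\bar n\le\frac12$.

Fix $\delta\in(0,\tau)$, and let $(K',t)$ be one of the two pairs $((1\mp\delta)K,\tau\pm\delta)$. Define
\[
A_k=\sum_{i=0}^kg_i,\qquad b=(K'-tA)_+,\qquad\phi_k=\sum_{i\ge0}g_ib_{k+i}.
\]
Then $T^*\phi=b$, $TA=1$ and $T1=a$, so
\[
K'a+M\phi-\phi=t-T(tA-K')_+ .
\]
The last term vanishes where $\phi>0$. It is non-negative everywhere, being the convolution of $a$ with the increments of a non-negative, non-decreasing sequence. Therefore
\begin{equation}\label{eq:obst}
V[\phi]-\phi\le t+(K-K')a,\quad\text{with equality where }\phi>0 .
\end{equation}
By Lemma \ref{lem:ker}, $A_k\sim\sqrt{8x_k/\pi}$. Hence the support of $\phi$ ends at $x_k\sim R':=\pi K'^2/(8t^2)$. A Riemann sum gives, uniformly in $k$,
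\begin{equation}\label{eq:F}
\frac{2t}{K'^2}\,\phi_k=F(x_k/R')+o(1),\qquad\text{since}\quad F(\xi)=\int_\xi^1\frac{1-\sqrt s}{\sqrt{s-\xi}}\,ds\ \text{ on }[0,1].
\end{equation}

Choose $j_0$ with $\sum_{j>j_0}J_j<\delta/2$, and recall that $\sum_{j\ge1}J_j=\frac12-\tau$. Write $D^2_j\phi_k=\phi_{k+j}+\phi_{k-j}-2\phi_k$. The sequence $b$ is convex, and strictly so where it is positive. The same is therefore true of $\phi$. Moreover $D_1^2\phi_k\le g_0(b_{k-1}-b_k)\le Cg_k$, so
\begin{equation}\label{eq:convex}
0\le D^2_j\phi_k\le Cj_0^2K^{-1/2}\qquad\text{for }k\ge K,\ 1\le j\le j_0 .
\end{equation}
Also $0\le\phi_k-\phi_{k+1}\le C\sum_{i\le CR'}g_i^2=O(\log K)$. Finally, for large $K$ one has $\delta Ka_k>1$ whenever $k<K$.

\emph{Lower bound.} Take $(K',t)=((1-\delta)K,\tau+\delta)$. Suppose that $\phi-n$ has a positive maximum at $p$, and put $e=n-\phi-(n_p-\phi_p)\ge0$. Then $\phi_p>0$, and \eqref{eq:obst} gives
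\[
\tfrac12\ge V[n]_p-n_p=\tau+\delta+\delta Ka_p+(Me)_p .
\]
This forces $p\ge K$. For $j\le j_0$ the integer $D^2_jn_p$ is at least $D^2_j\phi_p>0$, and hence at least $1$. By \eqref{eq:convex}, $e_{p+j}+e_{p-j}\ge1-o(1)$. Thus $(Me)_p\ge\frac12-\tau-\delta/2-o(1)$, a contradiction. So $n\ge\phi$.

\emph{Upper bound.} Take $(K',t)=((1+\delta)K,\tau-\delta)$. For $\theta\in[0,1)$ put $\bar n=\lfloor\phi+\theta\rfloor$ and $e=\bar n-\phi-\theta\in(-1,0]$. Suppose that $D^2_j\bar n_k\ge2$ for some $k\ge K$ and $j\le j_0$. This has two consequences.

First, an integer lies strictly between $\phi_k-\phi_{k-j}$ and $\phi_{k+j}-\phi_k$. By convexity, each integer can occur in this way at most once for each $j$ and each residue of $k$ modulo $j$. So only $O(j_0^3\log K)$ pairs $(k,j)$ are possible, and they do not depend on $\theta$. Secondly, $-2e_k\ge D^2_je_k\ge2-D^2_j\phi_k$. By \eqref{eq:convex}, for each pair this confines $\theta$ to a set of measure $O(j_0^2K^{-1/2})$.

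For large $K$ one can therefore choose $\theta$ such that $D^2_je_k\le D^2_j\bar n_k\le1$ for all $k\ge K$ and $j\le j_0$. For these $k$, \eqref{eq:obst} gives
\[
V[\bar n]_k-\bar n_k\le t+\sum_lM_{kl}(e_l-e_k)\le\tau-\delta+\sum_{j=1}^{j_0}J_j+2\sum_{j>j_0}J_j\le\tfrac12 .
\]
For $k<K$ the left side is at most $t-\delta Ka_k+1\le\frac12$. So $\bar n$ is a supersolution and $n\le\lfloor\phi+\theta\rfloor$. The theorem follows from the two bounds and \eqref{eq:F}, on letting $\delta\to0$.\qed

\appendix
\section{Explicit computations}\label{app}
\subsection{Proof of Lemma \ref{lem:ker}}
The generating function of $a$ is $r^{1/4}((1-z)(1-rz))^{-1/2}$. Up to the factor $r^{1/4}$, it generates the moments of the arcsine law on $[r,1]$. Hence
\[
a_k=\int t^k\,d\nu,\qquad d\nu=\frac{r^{1/4}\,\one_{(r,1)}(t)\,dt}{\pi\sqrt{(1-t)(t-r)}} .
\]
For $k\ge1$ it follows that $-\ell_k=\int t^{k-1}(1-t)\,d\nu$ and $g_k=r^{-1/2}\int t^{k-1}(t-r)\,d\nu$. Inserting the first formula into $J_k=\one_{k=0}-\sum_i\ell_i\ell_{i+k}$ gives
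\[
J_k=\int t^{k-1}(1-t)\,\ell(t)\,d\nu\qquad(k\ge0).
\]
For $k=0$ this uses $\int t^{-1}d\nu=r^{-1/4}$. Positivity and monotonicity follow; for $g$ note that $g_1=g_0(1-r)/2$.

Substitute $t=1-(1-r)u$, where $1-r=2h\sqrt r$ and $r\ge3-2\sqrt2$. Then $e^{-Cx_ku}\le t^k\le e^{-cx_ku}$, $\ell(t)=r^{1/4}\sqrt{u/(1+ru)}$, and $d\nu=r^{1/4}du/(\pi\sqrt{u(1-u)})$. This gives the two-sided bounds, and Laplace's method at $u=0$ gives the asymptotics. The values of $J_0$ and $\sum J_k$ follow from \eqref{eq:J}.

Completing the sum in $(TT^*)_{kl}=\sum_{i=0}^{k\wedge l}\ell_{k-i}\ell_{l-i}$ to all $i\le k\wedge l$ gives $M_{kl}=J_{k-l}+B_{kl}$. The row sums of $M$ equal $1$ because $\sum\ell_k=0$, and this determines the row sums of $B$. The upper bound on $B$ uses $\sum_{i\ge1}|\ell_{k+i}|=a_k$.\qed

\subsection{Proof of Lemma \ref{lem:field}}
Let $b=T^*n$ on $\N_0$ and $b=K$ on the negative integers. Put $\tilde n_k=\sum_{i\ge0}g_ib_{k+i}$ for $k\in\Z$. Then $\tilde n=n$ on $\N_0$, $\tilde n_k=O(|k|^{1/2})$, and
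\[
J*\tilde n-\tilde n=-\ell*b=\sigma .
\]
The first equality follows from \eqref{eq:J} when $b$ is cut off at a negative index, and then in general by dominated convergence. The second follows from $\sum\ell_k=0$ and $\sum_{i>k}\ell_i=-a_k$.

Define $y(\cdot,j)=\frac12Q^{*j}*J*\tilde n$ for $j\ge0$, and $y(\cdot,-1-j)=-y(\cdot,j)$. All convolutions converge absolutely, since $J$ and $Q$ have finite moments of order $\frac12$. The symbol $\lambda=(1-L)/(1+L)$ of $Q$ satisfies
\[
\tfrac12(\lambda-1)(1-L)=-\lambda L,\qquad\lambda+\lambda^{-1}-2=4h^{-2}\sin^2(\xi/2).
\]
These identities give $D_2y(\cdot,j)=Q^{*j}*\sigma$ and $\mathcal Ny=\sigma$. If $K=0$, then $\tilde n$ is bounded. For $\hat y$, the non-zero increments of $\tilde n$ are $-g_i$, $i\ge0$. Hence $|D_1\hat y|\le g_0J_0+g_1\le Ch$.\qed

\subsection{Proof of Lemma \ref{lem:cont}}
Both right sides are homogeneous of degree $\frac12$ in $(\alpha,\beta)$, and they agree when $\alpha=\beta$. Fix $\alpha\beta=1$ and let $\beta$ increase. The first is proportional to the perimeter of the ellipse with semi-axes $\sqrt\alpha,\sqrt\beta$, and increases to $\infty$. The second is inversely proportional to the arithmetic-geometric mean of the semi-axes, and decreases. This gives existence, uniqueness and continuity.

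Let $\omega(Z)=\sqrt{(Z-\alpha)(Z-\beta)}\sim Z$, with the cut along $[\alpha,\beta]$, and put
\[
\Phi(Z)=\sqrt{2\pi}\Big(\sqrt Z-\frac{\omega(Z)}\pi\int_0^\infty\frac{\sqrt t\,dt}{(Z+t)\sqrt{(t+\alpha)(t+\beta)}}\Big).
\]
The jumps across the negative axis cancel, and $\Phi=O(|Z|^{1/2})$ at infinity. So $\Phi$ is bounded and holomorphic off $[\alpha,\beta]$. Its boundary values there are $\Phi_\pm=\sqrt{2\pi X}\,(1\mp i\rho/2)$. Cauchy's formula for $\Phi/\omega$ gives
\[
\Phi(Z)=\frac{\omega(Z)}\pi\int_\alpha^\beta\frac{\sqrt{2\pi Y}\,dY}{|\omega(Y)|\,(Z-Y)},
\]
whence $\Phi(\infty)=K$ and $\Phi(0)=\kappa$. Cauchy's formula for $\Phi$ then gives $\operatorname{Re}\Phi_\pm=K-S_N$ on $[0,\infty)$. This equals $\sqrt{2\pi X}$ on $[\alpha,\beta]$, and exceeds it on $[0,\alpha)$, where $\omega<0$. Finally, Cauchy's formula for $\Phi^2$ at $Z=0$ gives $\kappa^2=K^2-2N(0)$.\qed

\end{document}
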